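# Optimal mechanical amplification of single-photon interactions in quantum optomechanics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parametric driving of a mechanical resonator can lift a weak optomechanical coupling $g$ to the single-photon level, but the drive rate must grow as $\kappa(\kappa/g)^2$, where $\kappa$ is the cavity linewidth. We show that a time-independent chain of $N$ parametrically coupled mechanical modes needs only a rate of order $\kappa(\kappa/g)^{2/(2N-1)}$. For logarithmic $N$ this falls to $\kappa\ln(\kappa/g)$. The chain is exactly solvable. It produces stationary photon blockade, and also a Kerr gate that generates negative Wigner functions without ground-state cooling or pulse shaping. At $g=0.01\kappa$, a second mode already lowers the rate by a factor of 3500. We prove that both scalings are optimal: the first among stable static $N$-mode networks, and the second among all linear mechanical networks with arbitrary time-dependent drives.

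&nbsp;

Radiation pressure makes photons interact, but in most optomechanical devices the coupling $g$ is far too weak for this to matter at the level of one photon [1]. Lemonde, Didier and Clerk (LDC) proposed to amplify it with a detuned parametric drive on the mechanics [2]. Squeezing by $r$ raises the coupling to $\tilde g=ge^r/2$, but it also softens the mechanical mode. To keep that mode fast enough, their optimal working point needs a detuning and drive amplitude of about $4\tilde g^3/g^2$. Reaching $\tilde g\sim\kappa$ therefore costs a rate of order $\kappa(\kappa/g)^2$, and this rate must fit below the mechanical frequency.

Squeezing of individual normal modes has since been applied to cavity QED, trapped ions and superconducting circuits [3–7]. Sequences of squeezing pulses offer another route [8–10]. They build up gain exponentially in time, which suggests a logarithmic cost for pulsed gates. Parametric waveguides and lattices have also been proposed as mediators between emitters [11–13]. To our knowledge, these works do not determine the smallest drive rate at which a weak optomechanical coupling yields single-photon effects.

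Here we determine that rate up to constant factors, and attain it with a static Hamiltonian. We distribute the gain over $N$ mechanical modes, so that it grows exponentially with $N$ while the spectral gap stays fixed. The LDC scheme is the case $N=1$. We then prove matching lower bounds. These also show that modes of negative energy in the pump frame are what makes the improvement possible.

Our amplifier is a bosonic Kitaev chain [14]. Its out-and-back signal path was introduced for sensing by McDonald and Clerk [15] and realized with mechanical modes by Slim et al. [16]. Its coupling profile comes from perfect state transfer [17]; see Ref. [18] for a non-Hermitian version. The new results are the photon–photon interaction that this combination mediates, its error bounds, and its optimality.

## Results

**System.** We use the two-cavity, rotating-wave model of Ref. [2], with a general quadratic mechanical Hamiltonian:

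$$H=H_m+g(a_2^\dagger a_1b_1+\mathrm{H.c.})=H_m+\frac{g}{\sqrt2}(O_1x_1+O_2p_1). \tag{1}$$

Here $b_j=(x_j+ip_j)/\sqrt2$, $O_1=a_2^\dagger a_1+a_1^\dagger a_2$ and $O_2=i(a_2^\dagger a_1-a_1^\dagger a_2)$. In terms of $a_{s,a}=(a_1\pm a_2)/\sqrt2$, we have $O_1=a_s^\dagger a_s-a_a^\dagger a_a$. Both $O_\alpha$ conserve the total photon number $\hat n$ and obey $O_\alpha^2\le\hat n^2$. Each cavity decays at rate $\kappa$.

Write $H_m=\frac12R^TMR$, where $R$ lists the quadratures. We measure the cost of a scheme by its largest rate, $\Omega=\|M\|$. For LDC this is the detuning plus the drive amplitude.

Our chain has $N$ modes, of which only the first couples to the light:

$$H_m=\sum_{j=1}^{N-1}\left(Up_jx_{j+1}-v_jx_jp_{j+1}\right)+\frac{(-1)^{N-1}}{2}\left(Up_N^2+v_Nx_N^2\right),\qquad v_j=\frac{j(2N-j)E^2}{U}. \tag{2}$$

Each bond combines hopping of strength $(U+v_j)/2$ with pair creation of strength $(U-v_j)/2$. These arise from modulating a coupling at the difference and sum of two mechanical frequencies. The last site is a detuned parametric amplifier.

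Throughout, $m=2N-1$, and for the chain we assume $U\ge2mE$ and $g\le E/2$. Then $U\le\Omega\le U+N^2E^2/U\le5U/4$.

**Enhanced nonlinear interactions.** A force on mode 1 travels down the chain through the $p$ quadratures and returns through the $x$ quadratures, gaining amplitude at every step. The exact response is (Methods)

$$[x_1(t),x_1(0)]=-iG\sin^m(Et),\qquad G=\frac{(U/E)^m}{m!}. \tag{3}$$

In terms of the normal modes $c_0,\dots,c_{N-1}$ of the chain,

$$H=\sum_kE_kc_k^\dagger c_k+\tilde g\,O_1\sum_k\sqrt{w_k}\,(c_k+c_k^\dagger)+H',\qquad \tilde g=\tfrac12g\sqrt G, \tag{4}$$

$$E_k=(-1)^k(2k+1)E,\qquad w_k=2^{1-m}\binom{m}{N-1-k}. \tag{5}$$

The remainder $H'=gO_2p_1/\sqrt2$ is not amplified, and we bound its effect below. The chain is stable, and its gap equals $E$ for every $N$.

Without $H'$, a polaron transformation gives the interaction $-\Lambda O_1^2$, with

$$\Lambda=\tilde g^2\sum_k\frac{w_k}{E_k}=\frac{\tilde g^2W}{E}=\frac{g^2U^{2N-1}}{4\prod_kE_k^2},\qquad W=\frac{(m-1)!!}{m!!}\ge\sqrt{\frac{\pi}{4N}}. \tag{6}$$

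Phonon sidebands are controlled by the Franck–Condon exponent

$$S=\tilde g^2\sum_k\frac{w_k}{E_k^2}\le\frac{\pi\Lambda}{2E}. \tag{7}$$

This bound does not depend on $N$.

Equation (6) is essentially the largest value possible for the given spectrum. In any static network, completing the square gives $\Lambda=\frac14g^2(M^{-1})_{x_1x_1}$. The product of the $2N$ singular values of $M$ is $\prod_kE_k^2$, and none of them exceeds $\Omega$. Hence

$$|\Lambda|\le\frac{g^2\,\Omega^{2N-1}}{4\prod_kE_k^2}. \tag{8}$$

At fixed $N$, the chain attains this bound, including its constant, as $U/E\to\infty$.

From now on we work at $\Lambda=E/4$, which for $N=1$ is the LDC optimum. Then $S\le\pi/8$, $G=E^2/(g^2W)$, and

$$\boxed{\,U=E\left(\frac{m!!\,E}{g}\right)^{2/(2N-1)}.} \tag{9}$$

The exponent drops from $2$ to $2/3,\ 2/5,\dots$ as modes are added.

To obtain a logarithmic rate, let $L=\ln(E/g)$ and take $m$ to be the largest odd integer not exceeding $L$. Since $(m!!)^2\ge m!\ge(m/e)^m$, the condition $U\ge2mE$ holds. Stirling's formula gives $U=(e+o(1))\,E\ln(E/g)$.

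**Dissipation and mechanical state preparation.** Let each mode $b_j$ be damped at rate $\gamma$ by a bath of occupancy $\bar n$. Define the cooperativity

$$C=\frac{g^2}{\kappa\gamma(2\bar n+1)}.$$

For stationary operation we follow LDC and cool each locally squeezed mode $\beta_j$ (defined in Methods) at a rate $\Gamma_c$ by dissipative squeezing [19]. In the limit of narrow mechanical lines, $\gamma,\Gamma_c\to0$ at fixed ratio, each normal mode is thermal with occupancy at most

$$n_\beta=\frac{\gamma(2\bar n+1)G}{2\Gamma_c}. \tag{10}$$

The chain remains stable under any static error in $M$ of norm below $E/G$. At the same $\Lambda$, its gain $G$ exceeds that of the single mode by only $1/W\le1.13\sqrt N$. These cooling and calibration requirements are therefore close to those of LDC.

For the gate described below, no cooling is needed.

**Photon blockade.** Probe $a_s$ with a weak drive $\epsilon(a_s+a_s^\dagger)$, tuned to the one-photon line at $-\Lambda$. An empty resonant cavity would hold $n_0=4\epsilon^2/\kappa^2$ photons. Define

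$$I_n=\lim_{\epsilon\to0}\frac{\langle a_s^{\dagger n}a_s^n\rangle}{n_0^n}.$$

Thus $I_1$ is the brightness, and $g^{(2)}(0)=I_2/I_1^2$.

All phonon energies are multiples of $E$, while the two-photon state is detuned by $2\Lambda=E/2$. Every two-photon sideband is therefore off resonance. For narrow mechanical lines and without $H'$, we prove

$$I_1\ge e^{-S(2n_\beta+1)},\qquad g^{(2)}(0)\le\frac{e^{S(2n_\beta+1)}}{1+E^2/4\kappa^2}. \tag{11}$$

Restoring $H'$ changes $\sqrt{I_1}$ and $\sqrt{I_2}$ by at most $9g^2\sqrt{2n_\beta+1}/(E\kappa)$, for every $N$.

As a check, $N=1$ has $S=1/4$ and $E=2\tilde g$. For $n_\beta=0$ and large $\tilde g$, the bound becomes $\kappa^2/(0.78\,\tilde g^2)$. This agrees with the approximation $1/(1+0.8\,\tilde g^2/\kappa^2)$ reported by LDC.

For $g=0.01\kappa$, $E=8\kappa$ and $n_\beta\to0$, Eq. (11) guarantees $g^{(2)}(0)<0.09$ and $I_1>0.67$. Equation (9) gives the rates needed:

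| $N$ | 1 (LDC) | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| $U/\kappa$ | $5.1\times10^6$ | $1.4\times10^3$ | 343 | 204 | 162 |

**Negative Wigner functions.** At $T=2\pi/E$ every undamped mechanical trajectory closes. As in the single-mode revival [20], light and motion then disentangle for any mechanical state. Since $O_1$ has the same parity as $\hat n$, the ideal photonic evolution is

$$\mathcal U=e^{i\pi O_1^2/2}=\frac{e^{i\pi/4}}{\sqrt2}\left[1-i(-1)^{\hat n}\right].$$

On the states with zero or one photon in each cavity, this is a controlled-$Z$ gate up to local phases.

Start the mechanics in thermal equilibrium, switch the chain on abruptly, and let it run for a time $T$ with $\gamma T\le1$. For any pure photonic input, the fidelity $F$ with the ideal output obeys

$$\sqrt{1-F}\le\sqrt{\kappa T\langle\hat n\rangle}+\sqrt{\langle\hat n^4\rangle}\left[\sqrt{\frac{66}{C\kappa T}}+gT\sqrt{2\bar n+1}+(\gamma T)^2\right]. \tag{12}$$

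This includes cavity loss, thermal noise on all $N$ modes, and $H'$, and it is independent of $N$. If $g\sqrt{2\bar n+1}$ and $\gamma$ are at most of order $\kappa$, the choice $\kappa T=C^{-1/2}$ gives $1-F=O(C^{-1/2})$.

The quantity $66/(C\kappa T)$ bounds the variance of the phase noise. For the coupling $O_1x_1$, any linear network producing the same Kerr phase has variance at least $\pi^2/(C\kappa T)$. The added modes therefore cost at most a constant factor in noise.

A coherent state $|\alpha\rangle$ in cavity 1, with cavity 2 empty, becomes the Yurke–Stoler state $(|\alpha\rangle-i|{-\alpha}\rangle)/\sqrt2$ [21]. For real $\alpha$, its Wigner function on the imaginary axis is

$$\mathcal W(iy)=\frac2\pi e^{-2y^2}\left[e^{-2\alpha^2}\pm\sin4\alpha y\right],$$

where the sign depends on the orientation of $y$. Define the negativity $\nu=\sup(-\pi\mathcal W/2)$. Since $\pi\mathcal W/2$ is the expectation of a displaced parity operator, choosing $\alpha=1$ and $|y|=\pi/8$ gives $\nu\ge0.63-2\sqrt{1-F}$.

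**Limits set by the mechanical response.** Now allow any finite linear mechanical network in Eq. (1), with arbitrary $M(t)$, linear damping into Gaussian baths, and any Gaussian initial state uncorrelated with the light. Arbitrary cavity detunings are also allowed. In this section $\Omega$ also includes the largest damping rate.

Let $\mathcal G(\tau)$ be the largest norm of the mechanical quadrature propagator over intervals of length at most $\tau$. We prove that, for every $\tau>0$,

$$\nu\le2\sqrt{\langle\hat n^4\rangle}\,\xi,\qquad I_1^2\left[1-g^{(2)}(0)\right]\le28\,\xi,\qquad \xi=\max\left\{g^2\tau^2\mathcal G(\tau),\,e^{-\kappa\tau/2}\right\}. \tag{13}$$

The first inequality holds at all times for an initially coherent field with no further optical drive. The second holds at all times under a weak probe of constant amplitude. Neither relies on a polaron approximation.

Let $\lambda\le\Omega$ be the largest pair-creation amplitude, defined in Methods. Then

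$$\mathcal G(\tau)\le\begin{cases}e^{\lambda\tau}&\text{(a) any network and any time dependence,}\\ (1+2\Omega\tau)^{2N-1}&\text{(b) }N\text{ static modes, none growing exponentially,}\\ 1+\Omega\tau&\text{(c) static semidefinite }M\text{, uniform damping, any }N.\end{cases} \tag{14}$$

Suppose that either left-hand side in Eq. (13) must reach a fixed positive target. This forces $\xi\ge\xi_0$ for some constant $0<\xi_0\le1$. Choosing $\tau=(2/\kappa)\ln(2/\xi_0)$ gives $\mathcal G(\tau)\ge\xi_0/(g\tau)^2$. As $g/\kappa\to0$, it follows that

$$\boxed{\ \text{(a) }\lambda\gtrsim\kappa\ln\frac\kappa g,\qquad \text{(b) }\Omega\gtrsim\kappa\Big(\frac\kappa g\Big)^{\frac{2}{2N-1}},\qquad \text{(c) }\Omega\gtrsim\kappa\Big(\frac\kappa g\Big)^{2}.\ } \tag{15}$$

The implied constants do not depend on $g$.

When $C$ is large enough, Eqs. (11) and (12) give bright blockade and negativity with $E$ a fixed multiple of $\kappa$. Equation (9) then attains (a) and (b) up to constant factors.

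Thus LDC have the best scaling available to one static mode. By (c), adding positive-energy modes with the same damping cannot improve it. Our chain escapes this restriction because the $E_k$ alternate in sign. By (a), no mechanical pulse sequence improves on the long static chain by more than a constant factor.

**Conclusions.** The mechanical drive rate needed for single-photon optomechanical nonlinearity is of order $\kappa\ln(\kappa/g)$. A time-independent chain attains it, and each shorter chain has the optimal exponent for its number of modes.

The chain does not remove the need for high cooperativity or precise calibration. We have assumed the rotating-wave model, so the drive rates must lie below the mechanical frequencies and their separations. We have also assumed that the mechanics stays linear at the amplified amplitudes. The constants in Eq. (15) are not sharp. Schemes that squeeze or strongly drive the light itself [10, 22] use a different resource and are outside these bounds.

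## Methods

**Solution of the chain.** Order the quadratures as $y_{j-1}=x_j$ and $y_{2N-j}=(-1)^{j-1}p_j$, so that $y_0=x_1$ and $y_m=p_1$. Since $v_k=v_{2N-k}$, Eq. (2) gives

$$\dot y_k=Uy_{k+1}-v_ky_{k-1},\qquad 0\le k\le m,\qquad y_{-1}=y_{m+1}=0. \tag{16}$$

The stated bounds on $\Omega$ follow from the two off-diagonals of this matrix.

The monomials $(E/U)^k\frac{m!}{(m-k)!}X^{m-k}Y^k$ obey Eq. (16) when $\dot X=EY$ and $\dot Y=-EX$. They are linearly independent, so the binomial theorem gives the propagator. With $c=\cos Et$ and $s=\sin Et$,

$$x_1(t)=\sum_{k=0}^m\phi_k(t)\,y_k,\qquad \phi_k=\frac{(U/E)^k}{k!}c^{m-k}s^k,$$

$$p_1(t)=\sum_{l=0}^m\frac{m!}{(m-l)!}\Big(\frac EU\Big)^lc^{m-l}(-s)^l\,y_{m-l}. \tag{17}$$

This proves Eq. (3). Because $U\ge2mE$, the squared coefficients of $p_1(t)$ sum to at most $\sum_l4^{-l}\le4/3$.

Next we use local squeezing, as in Ref. [14]. Put $e_j=\sqrt{Uv_j}$, and define $r_j$ by $e^{2r_N}=U/e_N$ and $e^{r_j-r_{j+1}}=U/e_j$. Then $0\le r_j\le r_1$ and $e^{2r_1}=G$. With $\beta_j=(e^{-r_j}x_j+ie^{r_j}p_j)/\sqrt2$, up to a constant,

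$$H_m=\sum_{j<N}ie_j(\beta_j^\dagger\beta_{j+1}-\mathrm{H.c.})+(-1)^{N-1}e_N\beta_N^\dagger\beta_N .$$

This conserves the number of $\beta$ quanta. Equation (17) then gives

$$[\beta_1(t),\beta_1^\dagger]=c^m-is^m=\sum_kw_ke^{-iE_kt}.$$

The last step uses $\cos^mu=\sum_kw_k\cos(2k+1)u$ and its shift by $\pi/2$. All $N$ weights are positive, which proves Eqs. (4) and (5).

Integrating the same expansion gives

$$\sum_k\frac{(-1)^kw_k}{2k+1}=\int_0^{\pi/2}\!\cos^mu\,du=W,\qquad \sum_k\frac{w_k}{(2k+1)^2}=\int_0^{\pi/2}\!\Big(\frac\pi2-u\Big)\cos^mu\,du\le\frac{\pi W}2 .$$

Together with $\prod_k|E_k|=m!!\,E^N$ and Wallis's bound on $W$, these prove Eqs. (6) and (7).

In the squeezed frame, an error $\delta M$ has norm at most $G\|\delta M\|$. The unperturbed drift matrix is antisymmetric, with simple eigenvalues spaced by $2E$. If $G\|\delta M\|<E$, the Bauer–Fike theorem and continuity leave one eigenvalue in each of the disjoint discs of radius $E$ about them. A Hamiltonian spectrum is symmetric under $z\mapsto-z^*$, so each eigenvalue stays imaginary.

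**Weak-probe correlations.** Histories in which a photon is lost contribute to $I_n$ only at higher order in $\epsilon$. A photon injected at time $-t_i$ survives with amplitude $e^{-\kappa t_i/2}$. Therefore

$$I_n=\|\mathbb E\Psi_n\|^2,\qquad \Psi_n=\frac1{n!}\,a_s^n\,V(0,-t_n)\,a_s^\dagger\cdots V(-t_2,-t_1)\,a_s^\dagger|0,\chi\rangle. \tag{18}$$

Here $t_1\ge\dots\ge t_n$ are $n$ independent exponential times of mean $2/\kappa$, arranged in order. The propagator $V$ omits cavity loss and is taken in the probe frame. The state $\chi$ purifies the mechanics and its baths. Note that $\|\Psi_n\|\le1$.

*Mechanical state.* The intrinsic bath of $\beta_j$ has occupancy $(\bar n+\frac12)\cosh2r_j-\frac12\le(\bar n+\frac12)G$. The $|E_k|$ are distinct and nonzero, so off-diagonal and anomalous normal-mode correlations vanish in the narrow-line limit. Balancing heating against cooling gives Eq. (10). Dominated convergence lets us take this limit inside Eq. (18).

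*Blockade.* Omit $H'$, and condition on a normal-mode Fock state $|\mu\rangle$. Let $K_n$ be the $n$-photon Hamiltonian in the probe frame, measured from the energy of $|\mu\rangle$. The stationary amplitudes, as in Ref. [1], are

$$\psi_1=-\epsilon(K_1-i\kappa/2)^{-1}|1,\mu\rangle,\qquad \psi_2=-\epsilon(K_2-i\kappa)^{-1}a_s^\dagger\psi_1 .$$

Let $D$ be the one-photon polaron displacement. Since $K_1D|1,\mu\rangle=0$, we have $\|\psi_1\|^2\ge n_0|\langle\mu|D|\mu\rangle|^2$. Averaging over $\mu$ and using convexity gives

$$I_1\ge|\langle D\rangle|^2\ge e^{-S(2n_\beta+1)}.$$

The spectrum of $K_2$ lies in $-E/2+E\mathbb Z$. Hence $\|\psi_2\|^2\le2\epsilon^2\|\psi_1\|^2/(\kappa^2+E^2/4)$, which gives $I_2\le I_1/(1+E^2/4\kappa^2)$. This proves Eq. (11).

*Restoring $H'$.* The quadrature $\sqrt G\,p_1$ has variance at most $n_\beta+\frac12$. Each injected photon shifts it by at most $\sqrt2\,\tilde gW/E\le1/\sqrt2$. Every normalized unperturbed intermediate state $\psi$ with at most two photons thus obeys

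$$\|H'\psi\|\le3g\sqrt{(2n_\beta+1)/G}\le\frac{3g^2}{E}\sqrt{2n_\beta+1}.$$

Duhamel's formula bounds the change in $\Psi_n$ by this quantity times $t_1$. Using $\mathbb Et_1\le3/\kappa$ gives the correction stated after Eq. (11).

**Gate error.** Work in the interaction picture of the damped chain. Equation (17) acquires a factor $e^{-\gamma t/2}$, and each quadrature receives white noise of symmetrized strength $\gamma(\bar n+\frac12)$.

First omit cavity loss and $H'$. The mechanical commutators are numbers, so the propagator is exactly

$$V_0=e^{i\theta O_1^2}e^{-iO_1\Phi},\qquad \Phi=\frac g{\sqrt2}\int_0^T\!x_1\,dt,\qquad \theta=\tilde g^2\!\int_0^T\!(T-t)e^{-\gamma t/2}\sin^m(Et)\,dt. \tag{19}$$

*Kerr phase.* With $z_k=\gamma/2+iE_k$,

$$\theta=-\tilde g^2\,\mathrm{Im}\sum_kw_k\left[\frac T{z_k}-\frac{1-e^{-\gamma T/2}}{z_k^2}\right].$$

It follows that $|\theta-\pi/2|\le3S\gamma^2T/4E\le(\gamma T)^2$.

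*Phase noise.* Let $f_k(t)=\int_0^t\phi_k$. Since $\phi_k$ changes sign under $t\to t+\pi/E$, we have $f_k(T)=0$ and $|f_k|\le\int_0^{\pi/E}|\phi_k|$. Hölder's inequality and $U\ge2mE$ give

$$\max|f_k|\le2^{k-m}\,\frac{2WG}E=2^{k-m}\,\frac{2E}{g^2}.$$

Integration by parts bounds $\left|\int_0^te^{-\gamma t'/2}\phi_k\,dt'\right|$ by $\max|f_k|$ for all $t$, and by $\frac12\gamma T\max|f_k|$ at $t=T$. The bath and the initial state therefore contribute

$$\langle\Phi^2\rangle\le\frac{g^2}2\Big(\bar n+\frac12\Big)\Big[\gamma T+\frac{(\gamma T)^2}4\Big]\frac43\Big(\frac{2E}{g^2}\Big)^2\le\frac{66}{C\kappa T}.$$

The state produced by $V_0$ differs in norm from the ideal state by at most $\sqrt{\langle\hat n^4\rangle}\,\big(\langle\Phi^2\rangle^{1/2}+|\theta-\pi/2|\big)$.

*Restoring $H'$.* Equation (17) gives $\langle p_1(t)^2\rangle\le\frac43(\bar n+\frac12)$, including the bath noise. Conjugation by $V_0(t)$ shifts $p_1(t)$ by $O_1$ times a number of modulus at most $g/(\sqrt2E)$. Duhamel's formula, applied in each photon-number sector, adds an error of at most

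$$\sqrt{\langle\hat n^4\rangle}\,gT\left[\sqrt{\frac{2\bar n+1}3}+\frac g{2E}\right]\le\sqrt{\langle\hat n^4\rangle}\,gT\sqrt{2\bar n+1}.$$

*Cavity loss.* Because $\hat n$ commutes with $H$, the purified lossy and lossless outputs have overlap $\langle e^{-\kappa T\hat n/2}\rangle\ge1-\kappa T\langle\hat n\rangle/2$. The triangle inequality for the distance $\sqrt{1-F}$ now gives Eq. (12).

*Noise floor.* In any linear network, define

$$Q(t')=\int_{t'}^T\frac{\partial x_1(t)}{\partial p_1(t')}\,dt .$$

Then $\theta=\frac14g^2\int_0^TQ$. The bath force on $p_1$ alone contributes $\frac14g^2\gamma(2\bar n+1)\int_0^TQ^2$ to $\langle\Phi^2\rangle$. Cauchy–Schwarz gives $\langle\Phi^2\rangle\ge4\theta^2/(C\kappa T)$, which is the stated floor at $\theta=\pi/2$.

**Comparison with classical noise.** Reduced dynamics can be compared through bath correlation functions [23]. We derive the estimate that we need.

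In the interaction picture, $q=(x_1,p_1)$ is a Gaussian operator process. Write

$$\tfrac12g^2\langle\delta q_\alpha(t)\,\delta q_\beta(t')\rangle=\mathcal N_{\alpha\beta}+i\mathcal A_{\alpha\beta}.$$

The commutators of $q$ are entries of the mechanical propagator. Hence $|\mathcal A_{\alpha\beta}|\le g^2\mathcal G(\tau)/4$ for $|t-t'|\le\tau$.

Let $\delta q^{\rm cl}$ be an independent classical Gaussian process with the same symmetrized covariance. For $0\le u\le1$, replace $\delta q$ by $\sqrt u\,\delta q+\sqrt{1-u}\,\delta q^{\rm cl}$. Each $u$ defines a physical evolution. By Wick's theorem, its photonic map is

$$\mathcal T\exp\Big\{\int\!\mathcal L_0\,dt-\iint_{t>t'}\sum_{\alpha\beta}O_\alpha^-(t)\big[\mathcal N_{\alpha\beta}O_\beta^-(t')+iu\,\mathcal A_{\alpha\beta}O_\beta^+(t')\big]dt\,dt'\Big\}. \tag{20}$$

Here $O^\pm\rho=O\rho\pm\rho O$, and $\mathcal L_0$ contains cavity loss, detunings and the mean of $q$. The series converges absolutely for bounded photon number. Coherent inputs follow by truncation.

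Differentiating in $u$ inserts $-i\mathcal A_{\alpha\beta}O_\alpha^-(t)O_\beta^+(t')$ into this physical evolution. There are four index pairs and four left or right placements. Purify the evolution, keeping the lost photons. The total photon number is then conserved and bounds each $O_\alpha$. Each of the sixteen terms consequently has trace norm at most $|\mathcal A_{\alpha\beta}|\sqrt{\langle\hat n^4\rangle}$.

Integrating over $u$, and over ordered times in an interval of length at most $\tau$, gives

$$\|\rho-\rho^{\rm cl}\|_1\le2\sqrt{\langle\hat n^4\rangle}\;g^2\tau^2\mathcal G(\tau). \tag{21}$$

At $u=0$ the evolution is lossy linear optics with random parameters. It maps coherent states to mixtures of coherent states.

*Negativity.* Up to time $\tau$, Eq. (21) bounds $\nu$, because $\rho^{\rm cl}$ has a nonnegative Wigner function. After time $\tau$, the mean photon number is at most $\langle\hat n\rangle e^{-\kappa\tau}$. The state is then within $2\sqrt{\langle\hat n\rangle}\,e^{-\kappa\tau/2}$ of the vacuum in trace norm. This proves the first inequality in Eq. (13).

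*Blockade.* Equation (18) expresses $I_n$ as an average of overlaps $\langle\Psi_n'|\Psi_n\rangle$ over $2n$ independent exponential times. If all these times are at most $\tau$, the interpolation applies unchanged. At most $n$ photons are present, and the extra creation and annihilation operators are normalized by the factors $1/n!$. The overlap then differs from its classical value by at most $2n^2g^2\tau^2\mathcal G(\tau)$.

The remaining event has probability at most $2ne^{-\kappa\tau/2}$, and on it the difference is at most 2. Therefore

$$|I_1-I_1^{\rm cl}|\le6\xi,\qquad |I_2-I_2^{\rm cl}|\le16\xi .$$

Mixtures of coherent states obey $I_2^{\rm cl}\ge(I_1^{\rm cl})^2$, and all these quantities lie in $[0,1]$. Hence $I_1^2-I_2\le12\xi+16\xi$, which completes the proof of Eq. (13).

**Bounds on the gain.** The mechanical drift matrix is $A=JM-\Gamma/2$, where $J$ is the symplectic form and $\Gamma\ge0$ describes damping.

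(a) Define $\lambda$ as the supremum over time of the largest eigenvalue of the symmetric part of $JM$. Only pair-creation terms contribute to it. Every solution of $\dot z=Az$ obeys $d\|z\|/dt\le\lambda\|z\|$, so $\mathcal G\le e^{\lambda\tau}$.

(b) Let $z_0,\dots,z_m$ be the eigenvalues of $A$, with $\mathrm{Re}\,z_i\le0$. Newton interpolation of $h(z)=e^{zt}$ gives

$$e^{At}=\sum_{k=0}^mh[z_0,\dots,z_k]\prod_{i<k}(A-z_i).$$

The Hermite–Genocchi formula bounds the $k$th divided difference by $t^k/k!$, and $\|A-z_i\|\le2\Omega$. Thus $\|e^{At}\|\le(1+2\Omega t)^m$.

(c) For $M\ge0$,

$$\frac d{dt}e^{JMt}=JM^{1/2}\,e^{M^{1/2}JM^{1/2}t}\,M^{1/2}.$$

The middle factor is orthogonal, so the derivative has norm at most $\Omega$. Uniform damping only multiplies the propagator by a decaying scalar. The case $M\le0$ follows by reversing time in $e^{JMt}$.
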